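\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1. }}{\ $\square$\bigskip}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{A volume argument for totally umbilic null hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guti\'errez and Olea proved that a compact totally umbilic null hypersurface is totally geodesic if the ambient Lorentzian manifold is orientable, carries a timelike conformal vector field and has nonpositive Ricci curvature in null directions. We give a short proof, the same in all dimensions, which needs neither the orientation nor the conformal field. It uses only that a flow cannot map a set of finite volume into itself while increasing its volume.
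\end{abstract}

\textbf{keywords} Lorentzian manifolds, totally umbilic null hypersurface, Raychaudhuri equation, conjugate point.\\

\textbf{msc2020} 53C50, 53C24, 53B30.

\section{Introduction}

A null hypersurface of a Lorentzian manifold is ruled by light rays, and the Raychaudhuri equation describes how the Ricci curvature makes them converge. Many rigidity results come from this equation. For instance, if the ambient space is null complete and $Ric(u)\geq0$ for all null vectors $u$, then properly immersed null hypersurfaces are totally geodesic, \cite{AHUY}, see also \cite{Galloway}. Compact null hypersurfaces, which appear in general relativity as Cauchy horizons, \cite{HawkingEllis,Minguzzi}, have a difficulty of their own: in general their null direction is not spanned by a global geodesic vector field.

The opposite sign of the curvature was studied by Guti\'errez and Olea, \cite{GO}. As the leading application of their rigging technique, they showed that if $M$ is an orientable Lorentzian manifold of dimension $n>2$, with a timelike conformal vector field and $Ric(u)\leq0$ for all null vectors $u$, then its compact totally umbilic null hypersurfaces are totally geodesic. This is the first theorem of \cite[Section 5]{GO}. In their proof, the conformal field provides a geodesic null vector field and a Riemannian metric on the hypersurface. They compare the connection and the curvature of this metric with the ambient ones and apply the Bochner formula. The resulting identity has a factor $n-3$, so the case $n=3$ gets a separate proof, based on the Gauss-Bonnet theorem and a Riccati equation.

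Among later work on the compact case, \cite[Proposition 3.7]{AGH} obtains a geodesic null vector field from other hypotheses and then applies the Raychaudhuri equation. The effect of ambient symmetries on compact totally umbilic null hypersurfaces is studied in \cite{AGH2}, and \cite{Olea} characterizes compact three-dimensional totally geodesic null hypersurfaces by an inequality between the Ricci curvature and the null mean curvature. We know these last two papers only from their abstracts.

In this paper we prove the theorem of Guti\'errez and Olea with an arbitrary null vector field, geodesic or not. The curvature condition says that a light ray which enters the region where the hypersurface expands never leaves it. Thus the flow maps this region into itself and increases its volume, so the region is empty. No curvature of an auxiliary metric, Bochner formula, Gauss-Bonnet theorem or distinction of cases is involved, and the hypotheses of orientability and conformal symmetry disappear. We are not aware of an earlier proof without the conformal field.

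The ingredients are known. The metric in Section \ref{volume} and the formula for the divergence of the null field are those of \cite[Section 3]{GO}, where the construction is traced back to \cite{Katsuno}. The identity in Section \ref{curvature} is the umbilic case of the classical Riccati and Raychaudhuri equations, \cite{Galloway}, \cite[Section 1.2]{Minguzzi}. We derive both from the definitions. The idea of playing the flow of the generators against the finite volume of a compact horizon is due to Hawking, \cite[Equation (8.4)]{HawkingEllis}, see also \cite{Minguzzi}. There, $Ric(u)\geq0$ and the completeness of the generators in one direction give the expansion a sign on the whole horizon. What we add is that, for $Ric(u)\leq0$, the volume argument can be applied to the expanding region alone, and then no information on affine parameters is needed.

Section \ref{applications} contains the main result, Theorem \ref{main}. It also contains a direct proof of the last theorem of \cite[Section 5]{GO}, on conjugate points in totally umbilic null cones, Theorem \ref{conjugate}, since it follows from the same curvature identity.

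\section{Totally umbilic null hypersurfaces}
\label{notation}

Throughout, $(M,g)$ is a Lorentzian manifold of dimension $n\geq3$ with Levi-Civita connection $\nabla$. We write $R_{UV}=\nabla_U\nabla_V-\nabla_V\nabla_U-\nabla_{[U,V]}$, and $Ric(u)$ is the trace of $w\mapsto R_{wu}u$. Hypersurfaces are smooth, immersed and without boundary.

Let $L$ be a null hypersurface. The restriction of $g$ to $TL$ is positive semidefinite and its kernel is the line bundle $TL^{\perp}\subset TL$. A \emph{null vector field} on $L$ is a nowhere zero section $\xi$ of this bundle. It always exists on the double covering of $L$ formed by the orientations of the lines $T_pL^{\perp}$. This covering is an immersed null hypersurface with the same local geometry as $L$, and it is compact if $L$ is. So there is no loss of generality below in assuming that $\xi$ is defined on all of $L$.

The \emph{second fundamental form} is $B(U,V)=-g(\nabla_U\xi,V)$, where $U,V\in\mathfrak{X}(L)$. We call $L$ \emph{totally umbilic} when $B=\rho g$ for a smooth function $\rho$, and \emph{totally geodesic} when $B=0$. If $L$ is totally umbilic, then $\nabla_U\xi+\rho U$ is orthogonal to $TL$, hence a multiple of $\xi$. That is,
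\begin{equation}
\nabla_U\xi=-\rho U+\eta(U)\xi \label{umbilic}
\end{equation}
for some one-form $\eta$ on $L$. Replacing $\xi$ by $-\xi$ replaces $\rho$ by $-\rho$.

\section{Volume induced on a null hypersurface}
\label{volume}

Choose any one-form $\omega$ on $L$ with $\omega(\xi)=1$. Then $\widetilde g=g+\omega\otimes\omega$ is a Riemannian metric on $L$ for which $\xi$ is a unit vector field orthogonal to $\ker\omega$. Volumes and integrals refer to its Riemannian measure, which needs no orientation.

\begin{lemma}
\label{lemmavolume}
Let $L$ be a compact totally umbilic null hypersurface and $\phi_t$ the flow of $\xi$. For every open set $\Omega\subset L$,
\[
\frac{d}{dt}\Big|_{t=0}\vol(\phi_t(\Omega))=-(n-2)\int_\Omega\rho .
\]
\end{lemma}

\begin{proof}
Let $\widetilde\nabla$ be the Levi-Civita connection of $\widetilde g$ and $X$ a local unit section of $\ker\omega$. Since $X$ has constant length for both metrics,
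\[
\widetilde g(\widetilde\nabla_X\xi,X)=\widetilde g([X,\xi],X)=g([X,\xi],X)=g(\nabla_X\xi,X)=-\rho .
\]
Also $\widetilde g(\widetilde\nabla_\xi\xi,\xi)=0$, so $\widetilde{\operatorname{div}}\,\xi=-(n-2)\rho$. Now, $\vol(\phi_t(\Omega))$ is the integral over $\Omega$ of the Jacobian of $\phi_t$, whose derivative at $t=0$ is $\widetilde{\operatorname{div}}\,\xi$. As $L$ is compact, we can differentiate under the integral sign.
\end{proof}

\section{A curvature relation}
\label{curvature}

We write $\equiv$ for equality up to a multiple of $\xi$.

\begin{lemma}
\label{lemmacurvature}
Let $L$ be a totally umbilic null hypersurface and $f=\xi(\rho)-\eta(\xi)\rho$. Then $R_{U\xi}\xi\equiv fU$ for all $U\in TL$, and $Ric(\xi)=(n-2)f$.
\end{lemma}

\begin{proof}
Extend $U$ locally to a vector field on $L$ with $[U,\xi]=0$. By Equation (\ref{umbilic}), $\nabla_\xi\xi=(\eta(\xi)-\rho)\xi$ and $\nabla_\xi U=\nabla_U\xi\equiv-\rho U$. Therefore
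\[
\nabla_U\nabla_\xi\xi\equiv\left(\rho^2-\eta(\xi)\rho\right)U,
\qquad
\nabla_\xi\nabla_U\xi\equiv\left(\rho^2-\xi(\rho)\right)U,
\]
and subtracting we get $R_{U\xi}\xi\equiv fU$. The endomorphism $w\mapsto R_{w\xi}\xi$ of $T_pM$ vanishes on $\xi$ and takes values in $\xi^\perp=T_pL$. Hence its trace is that of the map induced on $T_pL/\mathbb{R}\xi$, which is $(n-2)f$.
\end{proof}

\section{Applications}
\label{applications}

The following statement contains the theorem of Guti\'errez and Olea recalled in the introduction.

\begin{theorem}
\label{main}
Let $M$ be a Lorentzian manifold of dimension $n\geq3$ and $L$ a compact totally umbilic null hypersurface. If $Ric(u)\leq0$ for every null vector $u$ tangent to $L$, then $L$ is totally geodesic.
\end{theorem}

\begin{proof}
By Lemma \ref{lemmacurvature}, $\xi(\rho)\leq\eta(\xi)\rho$. So, along each integral curve of $\xi$, the function $\rho\,\exp\big(-\int_0^t\eta(\xi)\,ds\big)$ is nonincreasing, and once $\rho$ is negative it stays negative. In other words, the open set $\Omega=\{\rho<0\}$ satisfies $\phi_t(\Omega)\subset\Omega$ for all $t\geq0$. Lemma \ref{lemmavolume} gives
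\[
0\geq\frac{d}{dt}\Big|_{t=0}\vol(\phi_t(\Omega))=(n-2)\int_\Omega|\rho| ,
\]
so $\Omega$ is empty and $\rho\geq0$. The same argument for $-\xi$ gives $\rho\leq0$.
\end{proof}

\begin{remark}
The integral identity of \cite{GO} can also be shortened by means of the Raychaudhuri equation. If $\xi$ is geodesic, then $\eta(\xi)=\rho$, and integrating Lemma \ref{lemmacurvature} by parts gives $\int_LRic(\xi)=(n-2)(n-3)\int_L\rho^2$. However, that route still has to construct a geodesic $\xi$, and it still needs a second argument for $n=3$. The proof above has neither step.
\end{remark}

The first example below shows that a geodesic $\xi$ need not exist under the hypotheses of Theorem \ref{main}. The second one shows that the inequality in its statement cannot be reversed.

\begin{example}
Take the product of Misner space and a flat torus,
\[
\Big(\mathbb{R}\times\mathbb{S}^1\times\mathbb{T}^{n-2},\ 2\,dr\,dx+r\,dx^2+\sum_{i=3}^{n}dy_i^2\Big).
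\]
The metric is flat, and $L=\{r=0\}$ is compact, null and totally geodesic. On $L$, the null vector field $\xi=\partial_x$ has closed orbits and $\nabla_\xi\xi=-\frac12\xi$. A geodesic multiple $h\xi$ satisfies $\xi(h)=\frac12h$, so $h=0$ by periodicity. Likewise, if $\zeta$ is a conformal vector field, then $h=g(\zeta,\xi)$ satisfies $\xi(h)=-\frac12h$ on $L$. Hence $h=0$ and $\zeta$ is not timelike.
\end{example}

\begin{example}
On $\mathbb{R}\times\mathbb{T}^2$, with angular coordinates $x,y$, take
\[
g=2\,dr\,dx-4r\cos y\,dx^2+(dy-\sin y\,dx)^2 .
\]
The torus $L=\{r=0\}$ is null, with $\xi=\partial_x+\sin y\,\partial_y$, and it is totally umbilic because $n=3$. It is not totally geodesic, since $\rho=-g([\partial_y,\xi],\partial_y)=-\cos y$. On the other hand,
\[
\eta(\xi)-\rho=g(\nabla_\xi\xi,\partial_r)=-\tfrac12\partial_r\big(g(\xi,\xi)\big)=2\cos y,
\]
so Lemma \ref{lemmacurvature} gives $Ric(\xi)=\sin^2y+\cos^2y=1$ on $L$.
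\end{example}

We finish with the result of \cite{GO} on null cones. It is proved there by transferring Jacobi fields to the metric $\widetilde g$ and writing this metric locally as a twisted product. With Lemma \ref{lemmacurvature} we can stay in $M$.

\begin{theorem}
\label{conjugate}
Let $\gamma:[0,a]\rightarrow M$ be a null geodesic whose first conjugate point to $p=\gamma(0)$ is $\gamma(a)$. If the null cone with vertex $p$ which contains $\gamma$ is totally umbilic, then the multiplicity of $\gamma(a)$ is $n-2$, the largest possible.
\end{theorem}

\begin{proof}
For $0<t<a$ the map $\exp_p$ is nonsingular at $t\gamma'(0)$, so by the Gauss lemma the corresponding piece of the cone is a null hypersurface with tangent space $\gamma'(t)^\perp$ at $\gamma(t)$. Set $k=Ric(\gamma')/(n-2)$. By Lemma \ref{lemmacurvature} and continuity, $R_{U\gamma'}\gamma'-kU$ is a multiple of $\gamma'$ for all $U\perp\gamma'$, on the whole of $[0,a]$.

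Let $\mathcal{J}$ be the space of Jacobi fields orthogonal to $\gamma'$ which vanish at $0$. It has dimension $n-1$, and it contains every Jacobi field $J$ vanishing at $0$ and $a$, because $g(J,\gamma')$ is affine in $t$. Take parallel orthonormal fields $E_3,\ldots,E_n$ orthogonal to $\gamma'$. For $J\in\mathcal{J}$, the Jacobi equation shows that each $g(J,E_i)$ is a constant multiple of the solution $y$ of
\[
y''+ky=0,\qquad y(0)=0,\quad y'(0)=1 .
\]
By hypothesis, some nonzero $J\in\mathcal{J}$ vanishes at $a$. It is not everywhere tangent to $\gamma$, since the tangent elements of $\mathcal{J}$ are the constant multiples of $t\gamma'(t)$. Hence $y(a)=0$. It follows that $J\mapsto J(a)$ maps $\mathcal{J}$ onto the line $\mathbb{R}\gamma'(a)$, so its kernel has dimension $n-2$. For any null geodesic the image contains this line, so no larger multiplicity can occur.
\end{proof}

\begin{thebibliography}{9}

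\bibitem{AHUY} S. Akamine, A. Honda, M. Umehara and K. Yamada, Null hypersurfaces in Lorentzian manifolds with the null energy condition, arXiv:1910.06608.

\bibitem{AGH} C. Atindogb\'e, M. Guti\'errez and R. Hounnonkpe, New properties on normalized null hypersurfaces, arXiv:1703.10145.

\bibitem{AGH2} C. Atindogb\'e, M. Guti\'errez and R. Hounnonkpe, Compact null hypersurfaces in Lorentzian manifolds, Adv. Geom. \textbf{21} (2021).

\bibitem{Galloway} G. J. Galloway, Maximum principles for null hypersurfaces and null splitting theorems, Ann. Henri Poincar\'e \textbf{1} (2000), 543--567.

\bibitem{GO} M. Guti\'errez and B. Olea, Induced Riemannian structures on null hypersurfaces, Math. Nachr. \textbf{289} (2016), 1219--1236, arXiv:1207.1030.

\bibitem{HawkingEllis} S. W. Hawking and G. F. R. Ellis, \emph{The large scale structure of space-time}, Cambridge University Press, 1973.

\bibitem{Katsuno} K. Katsuno, Null hypersurfaces in Lorentzian manifolds I, Math. Proc. Cambridge Philos. Soc. \textbf{88} (1980), 175--182.

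\bibitem{Minguzzi} E. Minguzzi, Area theorem and smoothness of compact Cauchy horizons, Comm. Math. Phys. \textbf{339} (2015), 57--98, arXiv:1406.5919.

\bibitem{Olea} B. Olea, A curvature inequality characterizing totally geodesic null hypersurfaces, Mediterr. J. Math. \textbf{20} (2023), article 66.

\end{thebibliography}

\end{document}
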